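\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{A Kan--Thurston theorem for finitely generated amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every homotopy $n$-type with countable homotopy groups and a finitely generated, amenable fundamental group has the homology of a finitely generated, torsion-free, amenable group. Furthermore, we embed every countable amenable group into a finitely generated, amenable, acyclic group. Both results rest on the construction of a non-trivial, finitely generated, torsion-free, amenable, acyclic group, in which pseudo-mitoses are added repeatedly without adding generators.
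\end{abstract}

\maketitle

\section{Introduction}

A theorem of Kan and Thurston (\cite{KT}) says that homology cannot tell groups from spaces. For every connected CW complex $X$ there are a group $G$ and a map $BG\to X$ which is \emph{acyclic}, meaning that its homotopy fibre has the integral homology of a point. Such a map is surjective on fundamental groups and induces an isomorphism in homology for every local system on $X$. Later work has asked how well-behaved $G$ can be. For finite $X$, one may take $BG$ to be a finite complex (\cite{BDH}), and even a non-positively curved one (\cite{Leary}). These constructions amalgamate acyclic groups, and amalgamation creates free subgroups. In this paper, we solve a realization problem and an embedding problem of this kind within the class of finitely generated amenable groups.

An \emph{$n$-type} is a connected CW complex whose homotopy groups vanish above degree $n$. Our first result determines which $n$-types can be realized.

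\begin{introthm}\label{intro:KT}
Let $n\geq1$ and let $X$ be an $n$-type. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is an acyclic map $BG\to X$ with $G$ finitely generated, torsion-free and amenable.
\item The group $\pi_1(X)$ is finitely generated and amenable, and every $\pi_i(X)$ is countable.
\end{enumerate}
\end{introthm}

For instance, $\mathbb{CP}^\infty$ and every finite group have the homology, in all degrees, of a finitely generated, torsion-free, amenable group. Applying the theorem to the $n$-th Postnikov section of a wedge of Moore spaces gives the following.

\begin{introcor}\label{intro:homology}
For all countable abelian groups $A_2,\dots,A_n$ there is a finitely generated, torsion-free, amenable, perfect group $G$ with $H_i(G;\Z)\cong A_i$ for $2\leq i\leq n$.
\end{introcor}

We turn to embeddings. A group is \emph{acyclic} if its classifying space has the integral homology of a point. Baumslag, Dyer and Heller embedded every countable group into a finitely generated acyclic group (\cite{BDH}). Our second theorem is the amenable version of their result.

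\begin{introthm}\label{intro:embedding}
Every countable amenable group $G$ embeds into a finitely generated, amenable, acyclic group. The latter can be chosen torsion-free if $G$ is torsion-free.
\end{introthm}

Both theorems are deduced from the existence of a single group. To our knowledge, no non-trivial, finitely generated, amenable, acyclic group was known, with or without torsion.

\begin{introthm}\label{intro:acyclic}
There is a non-trivial, finitely generated, torsion-free, amenable, acyclic group.
\end{introthm}

The idea behind all three theorems comes from the recent work of Curda, Hua and Slutsky on $C^*$-algebras (\cite{CHS}). They observed that the homology of a group can be killed without losing amenability or torsion-freeness, by repeatedly adjoining a commuting ``tail copy'' which is conjugate to its product with the original group. The resulting acyclic groups then add symmetry to an object without changing its invariants. We use the first idea to prove Theorem~\ref{intro:acyclic}, and the second, with homology in place of $K$-theory, to prove Theorems~\ref{intro:KT} and~\ref{intro:embedding}.

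\subsection{Homology of amenable groups}
Amenability forces the vanishing of real bounded cohomology and of $\ell^2$-Betti numbers in positive degrees. It also restricts ordinary homology: by Stallings' theorem (\cite{Stallings}), a group with $H_1\cong\Z^2$ and $H_2=0$ contains a non-abelian free group. In particular, $H_1$ cannot be prescribed freely in Corollary~\ref{intro:homology}. This suggests the following question.

\begin{problem}\label{prob:KT}
Which $n$-types admit an acyclic map from the classifying space of a finitely generated amenable group?
\end{problem}

The closest earlier result that we know is due to Berrick (\cite{Berrick87}), who used McLain groups to obtain acyclic groups with a prescribed centre $A$. Their central quotients realize $K(A,2)$, but they are not finitely generated. Theorem~\ref{intro:KT} answers Problem~\ref{prob:KT} completely: apart from countability, every obstruction comes from the fundamental group. It does not cover spaces with infinitely many non-zero homotopy groups. For those it gives a realization up to any prescribed degree, and we do not know whether an amenable group can have the integral homology of $S^2$ in all degrees.

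The proof lowers the top homotopy group of $X$ one degree at a time. The Eilenberg--MacLane fibres which this introduces are made acyclic by letting an amenable acyclic group act on them.

\subsection{Finitely generated acyclic groups}
Embedding theorems into acyclic groups with finiteness properties go back to \cite{BDH,BDM}. Palmer and Wu recently showed that every group of type $F_n$ embeds into an acyclic group of type $F_n$ (\cite{PW}). None of these constructions preserves amenability. The constructions in \cite{FFLM,CHS} do, but they produce pseudo-mitotic groups, and a non-trivial pseudo-mitotic group is never finitely generated. Thus the following question is left open by both lines of work.

\begin{problem}
Does every finitely generated amenable group embed into a finitely generated, amenable, acyclic group?
\end{problem}

Theorem~\ref{intro:embedding} gives a positive answer. It also supplies finitely generated groups for the results of \cite{CHS} which hold for all torsion-free, amenable, acyclic groups.

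Let us outline the proof of Theorem~\ref{intro:acyclic}. The group is the direct limit of a sequence of surjections between finitely presented groups. Each of these approximates a wreath product $A\wr_{L/C}L$ of torsion-free, virtually nilpotent groups, and inherits a F\o lner set from it. We call $L$ the \emph{top} and $A$ the \emph{tail}. At each step, the tail is split into commuting copies. One copy becomes the next tail. The others are used to generate a new top, which contains enough pseudo-mitoses to kill the homology of the old top in a range of degrees.

The main difficulty is torsion. Generation is easy to control in a wreath product with a finite alternating group, but we then need a torsion-free cover of that wreath product which satisfies the relations already imposed and needs no new generators. We find it using a graph product of finite groups.

Several ingredients are borrowed. Generation by sparsely supported functions is due to B.~H.~Neumann, H.~Neumann and Hall (\cite{NN,Hall}). Splitting commuting copies off a perfect tail is the mechanism of the telescopes of Kionke and Schesler (\cite{KS}). Amenable limits of non-amenable finitely presented groups appear in \cite{OOS}. Lemma~\ref{lem:graph}(ii) is a form of Schreve's factorization theorem (\cite{Schreve}), which builds on work of Linnell and Schick (\cite{LS}).

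Section~\ref{sec:prelim} collects background material, and Section~\ref{sec:over} constructs overgroups of virtually nilpotent groups. In Section~\ref{sec:limit} we deduce Theorem~\ref{intro:acyclic} from an absorption theorem, which is proved in Section~\ref{sec:absorb}. Theorems~\ref{intro:embedding} and~\ref{intro:KT} are proved in Sections~\ref{sec:embed} and~\ref{sec:KT}.

\section{Preliminaries}\label{sec:prelim}

We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. The \emph{core} of a subgroup is the intersection of its conjugates.

\subsection{Acyclic groups}
Acyclic groups are closed under extensions, direct sums and directed unions. Acyclic maps are closed under composition and homotopy pullback.

\begin{defn}
A \emph{pseudo-mitosis} of a subgroup $H\leq G$ consists of a homomorphism $\rho\colon H\to G$ whose image commutes with $H$, and an element $t\in G$ with ${}^t\rho(h)=h\rho(h)$ for all $h\in H$. We call $G$ \emph{pseudo-mitotic} if each finitely generated subgroup has one.
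\end{defn}

\begin{thm}[{\cite{Varadarajan,Berrick89}}]\label{thm:mitotic}
Pseudo-mitotic groups are acyclic.
\end{thm}

We recall the construction of \cite[Section~3]{CHS}. Let $\mathfrak D(G)$ be the group of sequences $(x_k)_{k\in\Z}$ in $G$ which are trivial for $k\ll0$ and constant for $k\gg0$. Let $\mathfrak C(G)=\mathfrak D(G)\rtimes\langle t\rangle$, where $({}^tx)_k=x_{k+1}$. Let $\delta(x)$ have the entry $x$ at $k=0$, and let $\rho(x)$ have the entry $x$ at all $k\geq1$, the other entries being trivial. Then
\begin{equation}\label{eq:swindle}
[\delta(x),\rho(y)]=1,\qquad {}^t\rho(x)=\delta(x)\rho(x).
\end{equation}
The union $\mathfrak B(G)$ of the iterates of $\mathfrak C$ along $\delta$ is therefore an acyclic group containing $G$. Each of countability, amenability and torsion-freeness passes from $G$ to $\mathfrak C(G)$ and $\mathfrak B(G)$.

\subsection{Wreath products}
For a $Q$-set $\Omega$, put $K\wr_\Omega Q=(\bigoplus_\Omega K)\rtimes Q$ and call $\bigoplus_\Omega K$ the \emph{base}. We omit $\Omega$ for the regular action, and for the natural action of a symmetric or alternating group. An element acts on $\Omega\times K$ by $(\omega,k)\mapsto(q\omega,\ell_\omega k)$, and $\ell_\omega$ is its \emph{label} at $\omega$. Its \emph{support} consists of the points which are moved or carry a non-trivial label. If $Q$ acts faithfully, elements with disjoint supports commute.

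\begin{lemma}\label{lem:wreath}
Let $\bigoplus_{i\in I}K_i$ be a normal subgroup of $H$ whose factors are perfect and are permuted transitively by $H$.
\begin{enumerate}[label=(\roman*)]
\item A normal subgroup of $H$ which acts non-trivially on $I$ contains $\bigoplus K_i$.
\item Suppose that $H_1,\dots,H_m\leq\bigoplus K_j$ all project onto $K_i$, and that at each $j\neq i$ one of them projects trivially. Then $K_i\leq\langle H_1,\dots,H_m\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h$ moves $i$ and $a,b\in K_i$, then $[[h,a],b]=[a^{-1},b]$. This gives (i). In (ii), we have $K_i=[\dots[H_1,H_2],\dots,H_m]$.
\end{proof}

\begin{lemma}\label{lem:torsion}
If $K$ is torsion-free, then every element of finite order in $K\wr_\Omega Q$ is conjugate into $Q$.
\end{lemma}

\begin{proof}
The product of the labels along each cycle has finite order, so it is trivial. The labels can then be removed by conjugating with an element of the base.
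\end{proof}

We also use that the alternating groups on two intersecting finite sets, each with at least three points, generate the alternating group on the union.

\subsection{Virtually nilpotent groups and graph products}
Let $\cN$ be the class of finitely generated, torsion-free, virtually nilpotent groups. It is closed under subgroups and finite products. Its members are finitely presented, have finite cohomological dimension, and have finite-dimensional homology over every field. Every subgroup of a finitely generated, virtually nilpotent group is closed in the profinite topology, and hence inherits its own full profinite topology (\cite{Segal}). We refer to this as \emph{separability}.

If $R$ is a normal subgroup of a free group $F$, then $F/[R,R]$ is torsion-free by a theorem of Higman (\cite{Higman}). When $F$ has finite rank and $F/R\cong\Alt(5)$, the commutator subgroup of $F/[R,R]$ is a non-trivial perfect group in $\cN$.

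A group is \emph{good} if the map to its profinite completion induces an isomorphism in cohomology with all finite coefficient modules. Goodness is a commensurability invariant, and virtually polycyclic groups are good (\cite[Section~I.2.6]{Serre}). A residually finite amalgam of good groups over a good subgroup is good, provided that these three subgroups are profinitely closed and inherit their full profinite topologies (\cite[Section~3]{GJZ}).

\begin{lemma}\label{lem:good}
Let $B$ be a good group of finite cohomological dimension, and let $N$ be a normal subgroup of finite index. There is a normal subgroup $N^*\leq N$ of finite index in $B$ such that $b^p\in N^*$, with $p$ prime, implies $b\in N$.
\end{lemma}

\begin{proof}
Let $Z\leq B/N$ have prime order $p$, and let $B_Z$ be its preimage. A non-zero class in $H^m(Z;\FF_p)$ with $m>\operatorname{cd}B$ vanishes on $B_Z$. By goodness it vanishes on $B_Z/N^*$ for all sufficiently small $N^*$, so that $B_Z/N^*\to Z$ has no section. Choose $N^*$ small enough for all $Z$.
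\end{proof}

The \emph{graph product} of groups $R_v$, indexed by the vertices of a graph, is their free product modulo the relations that adjacent groups commute. For a clique $\sigma$, possibly empty, put $R_\sigma=\prod_{v\in\sigma}R_v$.

\begin{lemma}\label{lem:graph}
Let $R$ be a graph product of non-trivial finite groups over a finite graph. Let $\Theta=R\rtimes H$, where the finite group $H$ acts on the graph and permutes the groups $R_v$ accordingly.
\begin{enumerate}[label=(\roman*)]
\item Every finite subgroup of $\Theta$ is conjugate into $R_\sigma\rtimes\operatorname{Stab}_H(\sigma)$ for some clique $\sigma$.
\item If $\Delta\leq\Theta$ is torsion-free and of finite index, then every homomorphism $\pi$ from $\Delta$ to a finite group factors through a quotient of $\Delta$ in $\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Theta$ acts on a finite-dimensional CAT(0) cube complex whose vertices are the cosets $xR_\sigma$ and whose cubes are the intervals for inclusion (\cite{Davis}). A finite subgroup preserves a cube, so it fixes the least vertex of that cube. This proves (i), and shows that $\Delta$ has finite cohomological dimension.

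For a vertex $v$, let $R'$ be generated by the other vertex groups, and $R''$ by those adjacent to $v$. Then $R=(R_v\times R'')*_{R''}R'$. The three groups involved are retracts of $R$, which is residually finite (\cite{Green}). By induction $R$ is good, and hence so is $\Delta$.

Let $D=\ker(R\to\prod_vR_v)$. We claim that the kernel of any homomorphism from $R$ to a finite group $Q$ contains a subgroup $R_1\leq D$, normal in $R$, with $D/R_1\in\cN$. Let $R_1'\leq D'\leq R'$ be given by induction, let bars denote images in $Q$, and put $V=(R_v\times\bar R'')*_{\bar R''}\bar R'$. The map $R\to Q$ factors through $V$. The group $V_0=\ker(V\to R_v\times\bar R')$ is free of finite rank. Let $V_1=V_0\cap\ker(V\to Q)$ and
\begin{equation*}
R_1=\ker\bigl(R\to R'/R_1'\times V/[V_1,V_1]\bigr).
\end{equation*}
The kernel of $D/R_1\to D'/R_1'$ embeds into the torsion-free group $V_0/[V_1,V_1]$, and the claim follows.

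Now apply Lemma~\ref{lem:good} to $\Delta$ and $N=D\cap\ker\pi$. By the claim, after intersecting $H$-conjugates, there is $R_1\leq N^*$, normal in $\Theta$, with $D/R_1\in\cN$. An element of prime order in $\Delta/R_1$ would lie in $D/R_1$. Hence $\Delta/R_1\in\cN$.
\end{proof}

\section{Construction of overgroups}\label{sec:over}

This section contains the four constructions needed for the absorption theorem.

\subsection{Pseudo-mitosis for virtually nilpotent groups}
The functor $\mathfrak C$ does not preserve $\cN$, so we need a substitute for it.

\begin{defn}
Let $k\geq1$ and let $\FF$ be a field. A homomorphism is \emph{$(k,\FF)$-null} if it is a composite of $k$ homomorphisms, each of which induces zero on $H_i(-;\FF)$ for $1\leq i\leq k$.
\end{defn}

This property survives composition on either side with any homomorphism.

\begin{lemma}\label{lem:mitosis}
Let $K_0\in\cN$ be nilpotent, let $\Omega_0$ be finite, and let $L\leq K_0\wr\Sym(\Omega_0)$ be torsion-free. For all $k$ and $\FF$ there are a nilpotent group $K\in\cN$ containing $K_0$, a finite set $M$, and a torsion-free group $L^+\leq K\wr\Sym(\Omega_0\times M)$ containing the diagonal copy of $L$, such that $L\to L^+$ is $(k,\FF)$-null.
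\end{lemma}

\begin{proof}
We first find such an overgroup in which $L$ has a pseudo-mitosis. The group $L$ acts faithfully on $\Xi=\Omega_0\times K_0$. Define permutations of $\Xi\times L$ by
\begin{equation*}
\delta(l)(\xi,y)=(l\xi,y),\qquad\rho(l)(\xi,y)=(\xi,ly),\qquad t(\xi,y)=(y\xi,y).
\end{equation*}
They satisfy \eqref{eq:swindle}, and generate a subgroup of the torsion-free group $L^L\rtimes L$.

Let $N=L\cap K_0^{\Omega_0}$, and let $M$ be a set of representatives for $L/N$. Writing $y=mn$ identifies $\Xi\times L$ with $(\Omega_0\times M)\times(K_0\times N)$. Our permutations permute the fibres over $\Omega_0\times M$. The maps between fibres lie in the group $K$ generated by the left translations of $K_0\times N$ and the maps $(x,n)\mapsto(n_\omega x,n)$, $\omega\in\Omega_0$. Moreover, $\delta$ is the diagonal embedding.

We have $K=K_1\rtimes N$, where $K_1\leq K_0^N$ is generated by the constant functions and the homomorphisms $n\mapsto n_\omega$. Thus $K_1$ is finitely generated, torsion-free and nilpotent. The nilpotent group $N$ fixes the constants and multiplies each of these homomorphisms by a constant. So it acts nilpotently on the abelianization of $K_1$, and hence on each lower central factor. It follows that $K$ is a nilpotent group in $\cN$.

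Iterating gives a chain of groups in $\cN$ whose union is acyclic by Theorem~\ref{thm:mitotic}. Each term has finite-dimensional homology, which in positive degrees therefore dies in a later term. Take $L^+$ sufficiently far along the chain.
\end{proof}

\subsection{Generation}
In this subsection, $A\in\cN$ is a non-trivial perfect group generated by $d$ elements.

\begin{lemma}\label{lem:perfect}
Let $B\in\cN$ and let $\pi\colon B\to Q$ be a surjection onto a finite group. Then $\pi$ extends to an overgroup of $B$ in $\cN$, in such a way that the new kernel is non-trivial, is generated by $d+1$ elements, and is generated by copies of $A$. In particular, the new kernel is perfect.
\end{lemma}

\begin{proof}
We first embed $B$ into a perfect group $P\in\cN$. Let $\hat A$ be a large finite quotient of $A$, and let $P$ be the normal closure of $A$ in $B\wr_{\hat A}A$. It is perfect, and contains every element of the base whose entries have product in $[B,B]$. Write $B/[B,B]$ as the sum of a finite group of exponent $m$ and a free abelian group. Let $u_1,\dots,u_s\in B$ lift a basis of the latter, with coordinate functions $\chi_j\colon B\to\Z$. Then
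\begin{equation*}
b\mapsto(\underbrace{b,\dots,b}_{m},u_1^{-m\chi_1(b)},\dots,u_s^{-m\chi_s(b)},1,\dots,1)
\end{equation*}
embeds $B$ into $P$.

Next we make the kernel perfect. Let $K=\ker\pi$. By separability, $P$ has a finite quotient $\bar P$ such that $\pi$ factors through the image $\bar B$ of $B$. Put $V=\bar B*_{\bar K}\bar P$. The obvious map $V\to\bar P$ has a free kernel $V_0$. There is also a map $V\to Q$, given by $\pi$ on $\bar B$ and trivial on $\bar P$. Let $V_1$ be the intersection of the two kernels, and let $B'$ be the image of
\begin{equation*}
B*_KP\to P\times V/[V_1,V_1].
\end{equation*}
The kernel of $B'\to P$ embeds into $V_0/[V_1,V_1]$, so $B\leq B'\in\cN$. The kernel $K'$ of $B'\to Q$ is generated by conjugates of the factor $P$, so it is perfect.

Finally, for a new finite quotient $\hat A$, let $B''\leq B'\wr_{\hat A}A$ consist of the elements whose labels all have the same image in $Q$. It contains $B'$ diagonally, and the kernel of $B''\to Q$ is $K'\wr_{\hat A}A$. This is the normal closure of $A$ by Lemma~\ref{lem:wreath}(i). Choose $w_1,\dots,w_e\in K'$ whose commutators generate $K'$. Fix $1\neq a\in A$, and choose $\hat A$ so that $a$ has order greater than $2^{e+1}$ in it. Let $f$ be the element of the base with entry $w_j$ at $a^{2^j}$ for each $j$, and trivial entries elsewhere. For $i\neq j$, the support of $f$ meets its translate by $a^{2^i-2^j}$ in a single point. So $\langle A,f\rangle$ contains $[w_i,w_j]$ in a single coordinate, and equals $K'\wr_{\hat A}A$.
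\end{proof}

\begin{lemma}\label{lem:bounded}
For every non-trivial finite quotient $\bar A$ of $A$ there is an integer $r_0$ with the following property. If $K$ is generated by finitely many copies of $A$, then for all large $n$ the group $K\wr\Alt(n)$ is generated by $r_0$ homomorphic images of $A$, each of which acts on the $n$ points through $\bar A$.
\end{lemma}

\begin{proof}
Put $b=|\bar A|$. The simple group $\Alt(b)$ is generated by some number $r_1$ of conjugates of the regular representation of $\bar A$. Consider the intervals $I_j=[j(b-1),(j+1)(b-1)]$ contained in $\{0,\dots,n-1\}$. Let $\Alt(b)$ act in four ways: on $I_0$, diagonally on the even intervals, diagonally on the odd intervals, and on the last $b$ points. The diagonal copy which acts on $I_j$ preserves $[0,j(b-1))$ and moves $j(b-1)$ to every point of $I_j$. By induction on $j$, the first three copies generate a group containing $\Alt(I_0\cup\dots\cup I_j)$. So the four copies generate $\Alt(n)$.

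If the images of $\phi_1,\dots,\phi_s\colon A\to K$ generate $K$, add the homomorphism $a\mapsto(\phi_1(a),\dots,\phi_s(a),1,\dots,1)$ into the base. Commutators with a conjugate whose support meets $\{1,\dots,s\}$ only in $j$ give $\phi_j(A)$ in a single coordinate. Thus $r_0=4r_1+1$ works.
\end{proof}

\subsection{Coinduced extensions}
The last construction is a version of the Kaloujnine--Krasner embedding.

\begin{lemma}\label{lem:coinduce}
Let $\pi\colon\Theta\to\bar G$ be a surjection onto a finite group, let $Q\leq\bar G$, and put $\Delta=\pi^{-1}(Q)$ and $I=\bar G/Q$. Suppose that $\Delta\to Q$ factors through $B\in\cN$, and let $K'=\ker(B\to Q)$. There is an extension
\begin{equation*}
1\to\prod_{i\in I}K_i'\to\cE\to\bar G\to1,\qquad K_i'\cong K',
\end{equation*}
in which the factors $K'_i$ are permuted as the points of $I$, such that $\pi$ lifts to a homomorphism $\beta\colon\Theta\to\cE$ and the preimage of $Q$ in $\cE$ is torsion-free.
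\end{lemma}

\begin{proof}
Let $T=\Theta\times_\Delta B$. This is a free right $B$-set with $T/B=I$ and $T/K'=\bar G$. Let $\cE$ be the group of $B$-equivariant permutations of $T$ which induce a left translation of $\bar G$, and let $\beta$ be left multiplication. The kernel of $\cE\to\bar G$ is a product of copies of $K'$, one for each $B$-orbit. The action on the orbit of $[1,1]$ maps the preimage of $Q$ to $B$, compatibly with the maps to $Q$. So an element of finite order in that preimage lies in $\prod K_i'$, and is trivial.
\end{proof}

\section{A finitely generated amenable acyclic group}\label{sec:limit}

In this section we prove Theorem~\ref{intro:acyclic}, assuming Theorem~\ref{thm:absorb} below.

\subsection{Stages}

\begin{defn}\label{def:admissible}
Let $C\leq L\in\cN$. The pair $(L,C)$ is \emph{admissible} if $L$ has a nilpotent normal subgroup $N$ of finite index such that:
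\begin{enumerate}[label=(A\arabic*)]
\item $N$ is the core of $CN$;
\item some homomorphism $\kappa$ from $N$ to a torsion-free group vanishes on $C\cap N$ and has a kernel with trivial core in $L$;
\item some $g\in L$ centralizes $C$ and has infinite order modulo the normal closure $R$ of $C\cap N$ in $L$.
\end{enumerate}
\end{defn}

For example, $(L,1)$ is admissible whenever $1\neq L\in\cN$. Given an admissible pair, a non-trivial perfect group $A\in\cN$ and a finite symmetric set $\Phi\subseteq L\setminus C$, we call the finitely presented group
\begin{equation*}
\Pi(L,C,A,\Phi)=(L*A)\big/\langle\!\langle\,[C,A],\ [A,{}^lA]\ (l\in\Phi)\,\rangle\!\rangle
\end{equation*}
a \emph{stage}. Its \emph{model} is the torsion-free amenable group $A\wr_{L/C}L$, which is the direct limit of these stages as $\Phi$ grows.

Any finite set of equations in the model holds in the stage once $\Phi$ is large. Hence a surjection from a finitely presented group onto the model lifts to a surjection onto the stage for all large $\Phi$. If it maps a given finitely generated subgroup into $L$, we can and do choose the lift to agree with it on that subgroup.

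\begin{lemma}\label{lem:tail}
Let $\Pi=\Pi(L,C,A,\Phi)$ be a stage. Let $\phi_1,\dots,\phi_m\colon A\to A'$ be homomorphisms, each listed at least twice, whose images generate $A'$. There is a homomorphism $\Pi\to A^{*m}\wr_{L/C}L$, equal to the identity on $L$, whose composite with the induced map to $A'\wr_{L/C}L$ is surjective.
\end{lemma}

\begin{proof}
By separability, there is a normal subgroup $N_1$ of finite index with $\Phi\cap CN_1=\varnothing$. Take $g$ as in (A3), and replace it by a power lying in $N_1$. Note that $\langle g\rangle\cap C=1$. The points $v_j=g^{2^j}C$ are distinct and fixed by $C$, and $lv_i\neq v_j$ for all $i,j$ and $l\in\Phi$. So we may send $a\in A$ to the element of the base whose entry at $v_j$ is the copy of $a$ in the $j$-th free factor.

Suppose that $\phi_i=\phi_j$ with $i\neq j$. The set $\{v_1,\dots,v_m\}$ meets its translate by $g^{2^i-2^j}$ only in $v_i$. Taking commutators, the image in $A'\wr_{L/C}L$ contains $\phi_i(A)$ in a single coordinate.
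\end{proof}

The next theorem, proved in Section~\ref{sec:absorb}, absorbs pseudo-mitoses of the top into a quotient of the given stage.

\begin{thm}\label{thm:absorb}
Let $\Pi=\Pi(L,C,A,\Phi)$ be a stage, let $k\geq1$ and let $\FF$ be a field. There are an admissible pair $(L',C')$ and a surjection $\Pi\to A\wr_{L'/C'}L'$ such that:
\begin{enumerate}[label=(\roman*)]
\item it restricts to a $(k,\FF)$-null homomorphism $L\to L'$;
\item $L'$ is normally generated by the image of $L$, and is also normally generated by a homomorphic image of $A$.
\end{enumerate}
\end{thm}

\subsection{Killing homology}

\begin{prop}\label{prop:kill}
Let $\Pi$ be a stage and let $z\in H_k(\Pi;\FF)$ with $k\geq1$. Some surjection from $\Pi$ onto a stage kills $z$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:absorb} twice, obtaining tops $L_1$ and $L_2$. We may replace $\Pi$ by a stage $\Pi(L_2,C_2,A,\Phi_2)$. We have a $(k,\FF)$-null homomorphism $\phi\colon A\to L_1\to L_2$ whose image normally generates $L_2$. In particular, $L_2$ is perfect and can serve as a tail.

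Apply Lemma~\ref{lem:tail} with $A'=L_2$ and with conjugates of $\phi$ as the $\phi_j$. Write $\phi$ as $A=A_0\to\dots\to A_k=L_2$, as in the definition of nullity, and put $W_j=A_j^{*m}\wr_{L_2/C_2}L_2$. The resulting surjection factors as
\begin{equation*}
\Pi\to W_0\to\dots\to W_k\to L_2\wr_{L_2/C_2}L_2.
\end{equation*}
By the Mayer--Vietoris and K\"unneth theorems, each map $W_j\to W_{j+1}$ is zero on the homology of the base in degrees $1,\dots,k$. Consider the filtration $0=\mathcal F_{-1}\subseteq\dots\subseteq\mathcal F_k$ of $H_k(W_j;\FF)$ given by the Lyndon--Hochschild--Serre spectral sequence. Each map sends $\mathcal F_p$ into $\mathcal F_{p-1}$ for $p<k$. So $W_0\to W_k$ kills $\mathcal F_{k-1}$, which is the kernel of the split surjection onto $H_k(L_2;\FF)$.

Hence the image of $z$ in the new model comes from $H_k(L_2;\FF)$. Since homology commutes with direct limits, the same holds in some stage. A third application of Theorem~\ref{thm:absorb} kills it in a model, and hence in a stage.
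\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:acyclic}]
Start with any stage $\Pi_0$ and a finite generating set of it. We build surjections $\Pi_0\to\Pi_1\to\cdots$ of stages. By a diagonal enumeration, we arrange that each of the following countably many tasks is carried out at some time.
\begin{enumerate}[label=(\alph*)]
\item For $w\in\Pi_n$: if the image of $w$ in the current model is trivial, enlarge $\Phi$ so that it is trivial in the stage.
\item For $z\in H_k(\Pi_n;\FF)$, with $k\geq1$ and $\FF$ a prime field: kill the current image of $z$, using Proposition~\ref{prop:kill}.
\item For $m\geq1$: choose a finite subset of the current model whose uniform measure is $1/m$-invariant in $\ell^1$ under the generators. Enlarge $\Phi$ so that it lifts to such a subset of the stage.
\end{enumerate}

The direct limit $\Gamma$ is finitely generated. It is non-trivial, since otherwise some stage would be trivial. Almost invariant probability measures push forward to quotients, so $\Gamma$ is amenable by (c). By (b), its reduced homology vanishes over every prime field, and hence over $\Z$. Finally, a torsion element of $\Gamma$ comes from a torsion element of some $\Pi_n$. This is trivial in all later models, so it is killed by (a).
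\end{proof}

\section{Proof of the absorption theorem}\label{sec:absorb}

Throughout this section we fix the data of Theorem~\ref{thm:absorb}, and $N,\kappa,g,R$ as in Definition~\ref{def:admissible}. Let $A$ be generated by $d$ elements. Choose a finite quotient $\bar A$ with $|\bar A|>d+1$, and put $r=r_0+2$, with $r_0$ from Lemma~\ref{lem:bounded}. By Lemma~\ref{lem:tail}, we may replace $\Pi$ by a stage
\begin{equation*}
\Pi(L,C,A^{r+2},\Phi),
\end{equation*}
with a new set $\Phi$. The first $r$ factors will be used to generate a wreath product $G$, and the next one to generate a torsion-free cover $L'$ of $G$. The last factor will be the new tail.

\subsection{A finite quotient of $L$}
Choose a normal subgroup $N_1\leq N$ of finite index in $L$ with $\Phi\cap CN_1=\varnothing$. Let $R_1=R\cap N_1$, let $R_2$ be the core of $CR_1$, and put $E=L/R_2$. Then $CR_1/R_1$ is finite, and $R_2\leq N$ by (A1). So the image $S_0$ of $C$ in $E$ is finite, has trivial core, and misses the image of $\Phi$. Moreover, $g$ has infinite order in $E$. We use the same symbols for elements of $L$ and their images.

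Let $P_0=S_0\cup S_0\Phi S_0$. Choose a power $t_0$ of $g$ outside $P_0^2$, and put $P=P_0\cup S_0t_0^{\pm1}$. This is a finite symmetric set with $S_0\subseteq P=S_0PS_0$. Choose a set $T=\{t_1,\dots,t_{2r}\}$ of powers of $g$ with $t_i\notin P^8t_j$ for $i\neq j$.

Choose generators $x_1,\dots,x_s$ of $E$ with $x_1=x_2=1$ and $\bigcap x_j^{-1}S_0x_j=1$. Let $Y=\{1,g^{p_1}x_1,\dots,g^{p_s}x_s\}$, where the distinct primes $p_j$ are chosen successively so that $y\notin T^{-1}P^8Ty'$ for different members $y,y'$ of the list. Each choice excludes only finitely many primes. As $g\in\langle Y\rangle$, we obtain
\begin{gather}
Y\text{ is a generating set},\qquad\textstyle\bigcap_{y\in Y}y^{-1}S_0y=1,\label{eq:Y}\\
t_iy\notin P^8t_jy'\quad\text{unless }(i,y)=(j,y').\label{eq:separated}
\end{gather}

The group $E$ is infinite and residually finite. Choose a finite quotient $F$ of $E$, through which $E\to L/N$ factors, by a map which is injective on a large finite set. We arrange that \eqref{eq:Y}, \eqref{eq:separated}, $t_0\notin P_0^2$ and $\Phi\cap S_0=\varnothing$ hold in $F$, and that $|\ker(F\to L/N)|>|P^8TY|$. From now on, all these sets are taken in $F$. For $x\in L$, a statement such as $x\in P^4$ refers to its image in $F$.

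Call $f\in F$ \emph{remote} if $f\notin P^8TY$. The set of remote elements is invariant under left multiplication by $S_0$, and it meets every fibre of $F\to L/N$. Put $N_F=\ker(L\to F)$ and $\tilde C=CN_F$.

\subsection{A wreath product containing $L$}
Choose a set-theoretic section $\tau\colon L/N\to L$ which maps $CN/N$ into $C$. Let $L$ act on $F\times\{0,1\}$ by left multiplication. Give $l\in L$ the trivial label at $(f,0)$, and the label
\begin{equation*}
\kappa\bigl(\tau(lfN)^{-1}\,l\,\tau(fN)\bigr)
\end{equation*}
at $(f,1)$. By (A2), this embeds $L$ into $\kappa(N)\wr\Sym(F\times\{0,1\})$.

Apply Lemma~\ref{lem:mitosis} to obtain $L^+$. By Lemma~\ref{lem:perfect} with $Q=1$, we may enlarge the group of labels to a group $K\in\cN$ generated by copies of $A$. We fix one copy $A\leq K$. Taking $2n$ disjoint copies of the permuted set, we obtain
\begin{equation*}
L\leq L^+\leq G=K\wr Q,\qquad Q=\Alt(\Omega),\qquad\Omega=F\times(M_0\sqcup M_1).
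\end{equation*}
Here $L\to L^+$ is $(k,\FF)$-null, and $L$ acts on $\Omega$ by left multiplication on $F$. The labels of $L$ are trivial on $F\times M_0$. On $F\times M_1$ they depend only on the image of the point in $L/N$, and those of $C$ are trivial on $S_0\times M_1$.

By Lemma~\ref{lem:good} and separability, $K$ has a nilpotent normal subgroup $K_1$ of finite index, independent of $n$, such that for every prime $p$:
\begin{equation}\label{eq:primes}
\begin{aligned}
&\text{if }l\in L^+\text{ and }l^p\in K_1^\Omega,\text{ then }l\in K^\Omega;\\
&\text{if }a\in A\text{ and }a^p\in K_1,\text{ then }a\text{ is trivial in }\bar A.
\end{aligned}
\end{equation}
Put $\bar K=K/K_1$ and $\bar G=\bar K\wr Q$. Note that $\bar K\neq1$. Only $n$ remains to be chosen, and we take it sufficiently large. \emph{Bounded} will mean bounded independently of $n$.

Let $\Sigma=(Y\times M_0)\cup(\{1\}\times M_1)$. By \eqref{eq:separated}, the sets $t_js\Sigma$, for $1\leq j\leq2r$ and $s\in S_0$, are pairwise disjoint, and their union $U$ satisfies
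\begin{equation}\label{eq:U}
xU\cap U=\varnothing,\qquad x\in P^8\setminus S_0.
\end{equation}
Let $Z\leq G$ be the copy of $K\wr\Alt(\Sigma)$ which acts diagonally on the sets $s\Sigma$, $s\in S_0$. It commutes with $C$, because $C$ permutes these sets with trivial labels.

\begin{lemma}\label{lem:LZ}
The subgroups $L$ and $Z$ generate $G$.
\end{lemma}

\begin{proof}
Let $H=\langle L,Z\rangle$. For $X\subseteq F$, let $D_X$ be the perfect group $K\wr\Alt(M_0)$, acting diagonally on $X\times M_0$. We have ${}^lD_X=D_{lX}$ for $l\in L$, and $[D_X,D_{X'}]=D_{X\cap X'}$. Since $D_{S_0y}\leq Z$ for $y\in Y$, it follows from \eqref{eq:Y} that $D_{\{1\}}\leq H$.

Conjugating by $Z$, we see that $H$ contains the copy of $K\wr\Alt(\Sigma)$ supported on $\Sigma$ alone. Conjugating by $L$, it contains $K^\Omega$ and every $\Alt(f\Sigma)$, $f\in F$. The sets $f\Sigma$ cover $\Omega$, and $f\Sigma$ meets $fy\Sigma$ for $y\in Y$. As $Y$ generates $F$, we get $Q\leq H$.
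\end{proof}

By Lemma~\ref{lem:bounded}, choose $\theta_3,\dots,\theta_r\colon A\to Z$ which act on $\Sigma$ through $\bar A$ and whose images generate $Z$. Let $\theta_2$ be trivial. Let $\theta_1\colon A\to Z$ have trivial labels and a single non-trivial orbit on $\Sigma$, which is a regular $\bar A$-orbit in $Y\times M_0$. Let $\lambda\colon A\to Z$ place $A\leq K$ as the label at one point $\omega_0\in Y\times M_0$. Define
\begin{equation*}
\theta\colon A^r\to G,\qquad\theta(a_1,\dots,a_r)=\prod_{j=1}^r{}^{t_j}\theta_j(a_j)\ {}^{t_{r+j}}\lambda(a_j).
\end{equation*}
The factors have disjoint supports, so $\theta$ is a homomorphism, and its image commutes with $C$. Since $\theta_2$ is trivial, $\langle L,\theta(A^r)\rangle$ contains $\lambda(A)$, and hence every $\theta_j(A)$. By Lemma~\ref{lem:LZ},
\begin{equation}\label{eq:generates}
G=\langle L,\theta(A^r)\rangle.
\end{equation}

Let $J$ be generated by the $\tilde C$-conjugates of $\theta(A^r)$. It is supported in $U$. The group $N_F$ lies in the base and is supported in $F\times M_1$. Hence every element of $J$ has the form
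\begin{equation}\label{eq:J}
b\,\theta(a_1,\dots,a_r),\qquad b\in K^\Omega\text{ supported in }\textstyle\bigcup_{j\leq r}t_jS_0\Sigma.
\end{equation}
Let $A_1$ be the image under $\theta$ of the first factor. It is supported in $F\times M_0$, so it commutes with $\tilde C$. Thus $J=A_1\times J'$, where $J'$ is generated by the $\tilde C$-conjugates of the other factors.

\subsection{A torsion-free cover}
Bars will denote images in $\bar G$ of subgroups of $G$. Consider the graph whose vertices are the cosets $x\tilde C$ in $\bar L^+$, where $x\tilde C$ is adjacent to $xy\tilde C$ for all $y\in L$ with $y\in P^8\setminus S_0$. Assign to $x\tilde C$ the group ${}^x\bar J$. Let $\Theta$ be the semi-direct product of the resulting graph product with $\bar L^+$, which acts on the vertex groups by conjugation. By \eqref{eq:U} and \eqref{eq:generates}, the inclusions define a surjection $\pi\colon\Theta\to\bar G$.

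\begin{lemma}\label{lem:primeorder}
The map $\pi$ sends every element of prime order to a non-trivial element of $\bar K^\Omega$.
\end{lemma}

\begin{proof}
Let $u$ have prime order $p$. By Lemma~\ref{lem:graph}(i), we may assume that $u=wl$, where $w$ lies in the product of the vertex groups of a clique $\sigma$, and $l\in\bar L^+$ stabilizes $\sigma$. If $\sigma$ is empty, apply \eqref{eq:primes}. Otherwise, we may assume that $\sigma$ contains the vertex $\tilde C$. Then its vertices are of the form $x\tilde C$ with $x\in L$ and $x\in P^8$, and $l\in\bar L$. The support of $\pi(w)$ contains no point $(f,m)$ with $f$ remote.

Suppose that $\pi(u)=1$. Then $l$ fixes all such points with trivial labels. As $F$ acts freely and every fibre of $F\to L/N$ contains a remote element, we get $l=1$. The vertex groups of $\sigma$ have disjoint supports, so $w=1$. This is a contradiction.

Since $l^p=1$, we have $l\in\bar N_F$ by \eqref{eq:primes}. Write the component of $w$ at $x\tilde C$ as the conjugate by $x$ of the image of an element \eqref{eq:J}. Then $\pi(u)$ fixes the point $xt_{r+j}\omega_0$, with label $a_jK_1$. So $a_j^p\in K_1$, and $a_j$ is trivial in $\bar A$ by \eqref{eq:primes}. Hence every component of $w$ acts trivially on $\Omega$.
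\end{proof}

In particular, $\pi$ is injective on finite subgroups, and $\Delta=\pi^{-1}(Q)$ is torsion-free. By Lemmas~\ref{lem:graph}(ii) and~\ref{lem:perfect}, the map $\Delta\to Q$ factors through a group $B\in\cN$ for which $K'=\ker(B\to Q)$ is non-trivial, perfect and generated by $d+1$ elements. Let $\cE$, $\beta$ and $I=\bar G/Q$ be given by Lemma~\ref{lem:coinduce}, and put
\begin{equation*}
L'=G\times_{\bar G}\cE,\qquad\cK=\prod_{i\in I}K_i'=\ker(L'\to G).
\end{equation*}

The group $L'$ is finitely generated and virtually nilpotent. By Lemma~\ref{lem:torsion}, an element of finite order in $L'$ has a conjugate whose image in $G$ lies in $Q$. The image of that conjugate in $\cE$ is then trivial by Lemma~\ref{lem:coinduce}, so it lies in the torsion-free group $K_1^\Omega$. Thus $L'\in\cN$.

Using $\beta$, we lift $L^+$ and $J$ to subgroups of $L'$, and we keep the same names. The action of $\tilde C$ on $J$ is unchanged, and the relations of $\Theta$ give
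\begin{equation}\label{eq:Jcommute}
[J,{}^xJ]=1\text{ in }L',\qquad x\in P^8\setminus S_0.
\end{equation}
The inclusion $L\to L'$ factors through $L^+$, so it is $(k,\FF)$-null. By two applications of Lemma~\ref{lem:wreath}(i), a normal subgroup of $L'$ with non-trivial image in $Q$ is all of $L'$. So each of $L$ and $A_1$ normally generates $L'$. This will give (i) and (ii) of Theorem~\ref{thm:absorb}.

\subsection{Generating the cover}
Let $\hat S\leq L'$ be generated by $\tilde C$ and the groups ${}^xJ$ with $x\in P^4$. Let $\hat S'$ be generated by $\tilde C$, $J'$ and the groups ${}^xJ$ with $x\in P^4\setminus S_0$. Denote their images in $\cE$ by $S$ and $S'$.

The vertices $x\tilde C$ with $x\in P^4$ form a $\tilde C$-invariant clique, so $S$ is the image of a finite subgroup of $\Theta$. By Lemma~\ref{lem:primeorder}, $S$ embeds into $\bar G$, and its elements of prime order lie in $\bar K^\Omega$. For remote $f$ and $m\in M_0$, we also have:
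\begin{equation}\label{eq:remote}
\hat S\text{ preserves }S_0f\times\{m\}\text{ and has trivial labels on it.}
\end{equation}

The order of $S$ is bounded. Indeed, $\hat S$ has a generating set of bounded size, and its orbits on $\Omega$ have at most $e=|S_0||\bar A|$ points. So $S$ embeds into a product of copies of the fixed finite group $\bar K\wr\Sym(e)$, and $\hat S$ has only boundedly many homomorphisms to that group. We may therefore assume that $|S|<|\Omega|$.

\begin{lemma}\label{lem:point}
There is a point $i\in I$ such that:
\begin{enumerate}[label=(\alph*)]
\item the stabilizer of $i$ in $S$ is trivial;
\item $xSi\cap Si=\varnothing$ for all $x\in P^4\setminus S_0$;
\item every $j\neq i$ is mapped outside $Si$ by some element of $\bar G$ fixing $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $I$ with $\bar K^\Omega$. The action of $\bar G$ commutes with right multiplication by the constant functions, which form a copy of $\bar K$.

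Conditions (a) and (c) hold for every $i$. Suppose that $s\in S$ has prime order and $si=ic$, with $c$ constant. Then $s$ lies in the base and has a trivial label by \eqref{eq:remote}. This forces $c=1$ and then $s=1$, which is absurd. So the stabilizer of the set $i\bar K$ in $S$ is trivial. This gives (a), and (c) for $j\in i\bar K$. The orbit of any other $j$ under the stabilizer of $i$ corresponds to the $Q$-orbit of a non-constant function, so it has at least $|\Omega|>|S|$ points.

Since $N_F\leq\hat S$, it suffices to check (b) for one representative $x\in L$ of each element of $P^4\setminus S_0$. So $i$ must avoid the fixed points of boundedly many elements $s^{-1}xs'$, with $s,s'\in S$. By \eqref{eq:remote}, each of these moves at least $|M_0|$ points of $\Omega$, and so has at most $|\Omega|-|M_0|/2$ cycles. A fixed point in $\bar K^\Omega$ is determined by one value on each cycle. The proportion of fixed points is thus at most $2^{-|M_0|/2}$, which tends to zero as $n$ grows.
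\end{proof}

Choose generators $u_1,\dots,u_{d+1}$ of $K'_i$, and elements $a_1,\dots,a_{d+1}\in A_1$ whose images in $\bar A$ are distinct and non-trivial. The group $\hat S'$ preserves each $S_0$-orbit in the support of $A_1$, so the cosets $S',S'a_1^{-1},\dots,S'a_{d+1}^{-1}$ are distinct. By Lemma~\ref{lem:point}(a), the factors of
\begin{equation*}
h=\prod_{\nu=1}^{d+1}\ \prod_{s\in S'}{}^{sa_\nu^{-1}}u_\nu\ \in\ \cK
\end{equation*}
lie in distinct coordinates belonging to $Si\setminus\{i\}$. So $h$ commutes with $\hat S'$. Together with \eqref{eq:Jcommute} and Lemma~\ref{lem:point}(b), this gives
\begin{equation}\label{eq:hcommute}
\bigl[\langle J,h\rangle,{}^x\langle J,h\rangle\bigr]=1,\qquad x\in P^4\setminus S_0.
\end{equation}
We can therefore define a homomorphism $\theta'\colon A^{r+1}\to L'$ by
\begin{equation*}
\theta'(b_1,\dots,b_{r+1})=\theta(b_1,\dots,b_r)\cdot{}^{t_0h}\theta(b_{r+1},1,\dots,1).
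\end{equation*}
Its image commutes with $C$.

\begin{lemma}\label{lem:onto}
The subgroups $L$ and $\theta'(A^{r+1})$ generate $L'$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup they generate. It maps onto $G$ by \eqref{eq:generates}. It contains $A_1$ and ${}^hA_1$, and hence each commutator $[a_\nu,h]$. This element of $\cK$ is supported in $Si$, and its coordinate at $i$ is $u_\nu$. So $H$ has a subgroup which is supported in $Si$ and projects onto $K_i'$. Conjugate this subgroup by elements of $H$ fixing $i$. Lemmas~\ref{lem:point}(c) and~\ref{lem:wreath}(ii) give $K_i'\leq H$, and hence $\cK\leq H$.
\end{proof}

\subsection{The new admissible pair}
Consider the subgroups
\begin{equation}\label{eq:family}
{}^xJ\quad\text{and}\quad{}^{xt_0h}A_1,\qquad x\in P_0.
\end{equation}
They depend only on the coset $xS_0$, and are permuted by $\tilde C$. For $x,y\in P_0$ we have $x^{-1}yt_0\in P^4\setminus S_0$, because $t_0\notin P_0^2$. If $xS_0\neq yS_0$, the same holds for $x^{-1}y$ and $t_0^{-1}x^{-1}yt_0$. By \eqref{eq:hcommute}, two of the subgroups \eqref{eq:family} commute whenever they differ in type or in coset.

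Let $C'$ be generated by $\tilde C$ and the subgroups \eqref{eq:family}. Each of these finitely many groups has finite image in $\cE$, so $C'$ has finite image in $\cE$. Moreover, the image of $C'$ in $G$ is contained in that of $\hat S$. In particular, \eqref{eq:remote} shows that $\Phi\cap C'=\varnothing$.

\begin{lemma}\label{lem:admissible}
The pair $(L',C')$ is admissible.
\end{lemma}

\begin{proof}
The kernel of $L'\to\bar G$ is $K_1^\Omega\times\cK$. Since $\cK$ is torsion-free, $C'$ meets this kernel inside $K_1^\Omega$. Let $N'$ be the product of $K_1^\Omega$ and the Fitting subgroup of $\cK$. It is nilpotent, normal and of finite index.

The group $C'N'/N'$ maps injectively into $S\leq\bar G$. An element of prime order in $S$ is a non-constant element of $\bar K^\Omega$, so it has at least $|\Omega|>|S|$ conjugates. Hence $S$ has trivial core in $\bar G$, which proves (A1).

For (A2), fix a point $(f,m)$ as in \eqref{eq:remote}. Map an element of $N'$ to the pair consisting of its label at $(f,m)$ and its component in $\cK$. This kills $C'\cap N'$. Its kernel has trivial core, as $L'$ is transitive on $\Omega$.

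For (A3), the finite image of $C'$ in $\cE$ acts freely on the orbit of $i$, by Lemma~\ref{lem:point}(a). Take a non-trivial element of $K_i'$ and multiply its conjugates under this finite group. The result centralizes $C'$. It has infinite order modulo $K_1^\Omega$, which contains the normal closure of $C'\cap N'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absorb}]
Define a map $\Pi(L,C,A^{r+2},\Phi)\to A\wr_{L'/C'}L'$ as follows. On $L$ it is the inclusion into $L'$, and on the first $r+1$ factors it is $\theta'$. The last factor is sent to the copy of $A$ at the point $C'\in L'/C'$.

We check the relations. For $l\in\Phi$, the group $\theta'(A^{r+1})$ commutes with its conjugate by $l$, by the discussion of \eqref{eq:family}. The image of the last factor commutes with $C'$, which contains $C$, $\theta'(A^{r+1})$ and these conjugates. It commutes with its own conjugate by $l$, because $l\notin C'$. So the map is well defined, and it is surjective by Lemma~\ref{lem:onto}. The pair $(L',C')$ is admissible by Lemma~\ref{lem:admissible}. Properties (i) and (ii) were verified after \eqref{eq:Jcommute}.
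\end{proof}

\section{Embeddings into finitely generated acyclic groups}\label{sec:embed}

From now on, $\Gamma$ denotes a group as in Theorem~\ref{intro:acyclic}. In this section we use $\Gamma$ to make groups finitely generated without changing their homology. A group is \emph{i.c.c.}\ if it is infinite and its non-trivial conjugacy classes are infinite. This holds for $\Gamma\wr H$ whenever $H$ is infinite.

Call an action of $Q$ on a group $K$ \emph{local} if $K$ is the union of subgroups $K_J$, indexed by the finite subsets $J\subseteq Q$ and increasing in $J$, such that $q\cdot K_J=K_{qJ}$, and $[K_J,K_{J'}]=1$ whenever $J\cap J'=\varnothing$.

\begin{prop}\label{prop:local}
Let a finitely generated i.c.c.\ group $Q$ act locally on a countable group $K$ which is generated by homomorphic images of $\Gamma$. There is a $Q$-equivariant extension
\begin{equation*}
1\to K\to\hat K\to\bigoplus_Q\Gamma^2\to1
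\end{equation*}
such that $\hat K\rtimes Q$ is finitely generated. Normal subgroups of $K$ are normal in $\hat K$, and the centre of $K$ is central in $\hat K$.
\end{prop}

\begin{proof}
Choose $\phi_1,\phi_2,\ldots\colon\Gamma\to K$ whose images generate $K$, and non-empty finite sets $J_j$ with $\phi_j(\Gamma)\leq K_{J_j}$. We choose $a_1,b_1,a_2,b_2,\ldots\in Q$ in this order. Put $q_j=b_ja_j^{-1}$, and call the sets $a_jJ_j$ and $b_jJ_j$ \emph{clusters}.

Let $F_j$ be a finite symmetric set containing $1,q_1,\dots,q_{j-1}$ and the first $j$ elements in an enumeration of $Q$. When choosing $a_j$ or $b_j$, let $J$ be the new cluster and $U$ the union of the earlier ones. We require that $F_jJ\cap U=\varnothing$, and that $qJ\cap J=\varnothing$ for $1\neq q\in F_j$. When choosing $b_j$, we also require that $q_jU\cap U=\varnothing$. These conditions exclude finitely many elements, and finitely many cosets of centralizers of non-trivial elements. They can be met, because no group is a finite union of cosets of subgroups of infinite index (\cite{Neumann}). It follows that:
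\begin{enumerate}[label=(\alph*)]
\item the clusters are pairwise disjoint;
\item for $q\neq1$, only finitely many pairs of clusters $J,J'$ satisfy $qJ\cap J'\neq\varnothing$;
\item $q_ja_iJ_i$ meets $b_{i'}J_{i'}$ only when $i=i'=j$.
\end{enumerate}

Let $K^*$ be the group of sequences in $K$ modulo the eventually trivial ones. It contains $K$ diagonally, and $Q$ acts on it. By (a), there is a homomorphism
\begin{equation*}
f\colon\Gamma^2\to K^*,\qquad f(\gamma,\gamma')=\Bigl(\prod_{j\leq n}\bigl(a_j\cdot\phi_j(\gamma)\bigr)\bigl(b_j\cdot\phi_j(\gamma')\bigr)\Bigr)_n.
\end{equation*}
Let $\hat f\colon\Gamma^2\to K^*\times\bigoplus_Q\Gamma^2$ consist of $f$ and the inclusion of the coordinate $1\in Q$. Let $\hat K$ be generated by $K$ and the $Q$-translates of $\hat f(\Gamma^2)$.

A finite subset of $Q$ meets only finitely many clusters. So, on any finite subset of $K$, conjugation by an element of $\hat K$ agrees with conjugation by an element of $K$. This shows that $K$ is normal in $\hat K$, and proves the last assertion. By (b), distinct translates of $\hat f(\Gamma^2)$ commute modulo $K$. Hence the second projection induces $\hat K/K\cong\bigoplus_Q\Gamma^2$. Finally, (c) gives
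\begin{equation*}
\bigl[q_j\cdot\hat f(\gamma,1),\ \hat f(1,\gamma')\bigr]=b_j\cdot\phi_j([\gamma,\gamma']).
\end{equation*}
As $\Gamma$ is perfect, $Q$ and $\hat f(\Gamma^2)$ generate $\hat K\rtimes Q$.
\end{proof}

Note that each of amenability, acyclicity and torsion-freeness passes from $K$ to $\hat K$.

\begin{proof}[Proof of Theorem~\ref{intro:embedding}]
The group $\mathfrak B(G)\wr\Gamma$ contains $G$, and is countable, amenable and acyclic. It is generated by conjugates of $\Gamma$, by Lemma~\ref{lem:wreath}(i). Apply Proposition~\ref{prop:local} to $Q=\Gamma\wr\Gamma$ and $K=\bigoplus_Q(\mathfrak B(G)\wr\Gamma)$. The group $\hat K\rtimes Q$ is finitely generated, amenable and acyclic, and it is torsion-free if $G$ is.
\end{proof}

\section{Realizing homotopy $n$-types}\label{sec:KT}

The goal of this section is to prove Theorem~\ref{intro:KT}. We first need a version of $\mathfrak B$ for modules which keeps a given vector fixed.

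\subsection{Acyclic triples}

\begin{defn}
An \emph{acyclic triple} $(\Lambda,V,v)$ consists of a countable, torsion-free, amenable group $\Lambda$, a countable $\Lambda$-module $V$ which is free over $\Z$, and a $\Lambda$-fixed element $v$ of a $\Z$-basis, such that $(M\otimes V)\rtimes\Lambda$ is acyclic for every abelian group $M$.
\end{defn}

Taking $M=0$ shows that $\Lambda$ is acyclic.

\begin{lemma}\label{lem:triple}
Acyclic triples exist.
\end{lemma}

\begin{proof}
Start with $\Lambda_0=1$ and $V_0=\Z v$. Given $\Lambda_n$ and $V_n$, let $W$ be the sum of copies $V_n^{(k)}$, $k\in\Z$, with the copies of $v$ identified. Put $V_{n+1}=W\oplus V_n'$, where $V_n'$ is one more copy. Let $\mathfrak D(\Lambda_n)$ act coordinatewise on $W$, and through the eventual value on $V_n'$. Let $t$ map $V_n^{(k)}$ to $V_n^{(k-1)}$ and fix $V_n'$. This defines an action of $\mathfrak C(\Lambda_n)$.

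Let $\tau$ be the automorphism which fixes $W$ and sends $u'\in V_n'$ to $u'+u^{(0)}$. Its $\mathfrak C(\Lambda_n)$-conjugates generate a torsion-free abelian group $T$. Put $\Lambda_{n+1}=T\rtimes\mathfrak C(\Lambda_n)$. Embed $V_n$ as $V_n^{(0)}$, and embed $\Lambda_n$ by $\delta$.

For any $M$, the map $(u,x)\mapsto(u',\rho(x))$ is a homomorphism from $(M\otimes V_n)\rtimes\Lambda_n$ to $(M\otimes V_{n+1})\rtimes\Lambda_{n+1}$ whose image commutes with its domain. Since $\tau$ commutes with $\delta(x)\rho(x)$, conjugation by $\tau t$ turns it into $(u,x)\mapsto(u^{(0)}+u',\delta(x)\rho(x))$, by \eqref{eq:swindle}. This is a pseudo-mitosis. By Theorem~\ref{thm:mitotic}, the unions of the $\Lambda_n$ and the $V_n$ give an acyclic triple.
\end{proof}

Given an acyclic triple and a non-empty countable set $I$, the group $\Lambda_I=\bigoplus_I\Lambda$ acts on $V_I=\varinjlim V^{\otimes J}$. Here $J$ runs over the finite subsets of $I$, and the maps insert copies of $v$. We again write $v$ for the distinguished vector. For $i\in I$, the normal subgroup $(M\otimes V_I)\rtimes\Lambda_{\{i\}}$ of $(M\otimes V_I)\rtimes\Lambda_I$ is acyclic, because $M\otimes V_I=(M\otimes V_{I\setminus\{i\}})\otimes V$. The quotient is acyclic too. So $(\Lambda_I,V_I,v)$ is an acyclic triple, and hence so is $(\Lambda\wr\Gamma,V_\Gamma,v)$. By Lemma~\ref{lem:wreath}(i), we may therefore fix an acyclic triple in which $\Lambda$ is generated by copies of $\Gamma$.

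For a finitely generated i.c.c.\ group $Q$ and a countable $Q$-module $M$, put
\begin{equation*}
K_{Q,M}=(M\otimes V_Q)\rtimes\Lambda_Q.
\end{equation*}
The diagonal action of $Q$ is local, with $K_J=(M\otimes V^{\otimes J})\rtimes\Lambda^J$. The quotient of $K_{Q,M}$ by the normal closure of $\Lambda_Q$ is abelian and perfect, so $K_{Q,M}$ is generated by copies of $\Gamma$. Proposition~\ref{prop:local} gives an amenable acyclic group $\hat K_{Q,M}$. It contains $M=M\otimes v$ as a central subgroup, and $M\otimes V_Q$ as a normal subgroup.

\begin{lemma}\label{lem:fgtriple}
There is an acyclic triple $(\Lambda',V',v)$ with $\Lambda'$ finitely generated.
\end{lemma}

\begin{proof}
Take $Q=\Gamma\wr\Gamma$, $V'=V_Q$ and $\Lambda'=(\hat K_{Q,\Z}\rtimes Q)/V_Q$. The group $\Lambda'$ acts on $V'$ by conjugation and fixes $v$. It contains $\Lambda_Q$ as a normal subgroup, with the torsion-free, amenable, acyclic quotient $\Gamma^2\wr Q$.
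\end{proof}

\subsection{Lowering homotopy groups}
We use the classification of fibrations with Eilenberg--MacLane fibre (\cite{Robinson}). Let $M$ be a local system on $X$ and let $n\geq2$. A class $c\in H^n(X;M)$ determines a fibration over $X$ with fibre $K(M,n-1)$, naturally under pullback, whose boundary map $\pi_n(X)\to M$ is evaluation of $c$. If $X=BH$, then $c=0$ gives the Borel construction of $H$ acting on $K(M,n-1)$. If $X=BH$ and $n=2$, the total space is the classifying space of the extension with class $c$.

\begin{prop}\label{prop:lower}
Let $n\geq2$. Let $X$ be a connected CW complex such that $G=\pi_1(X)$ is finitely generated and amenable, $\pi_n(X)$ is countable, and all other homotopy groups vanish. There is an acyclic map $BH\to X$ with $H$ finitely generated and amenable.
\end{prop}

\begin{proof}
The surjection $\Gamma\wr(G\times\Gamma)\to G$ has acyclic kernel. Pulling $X\to BG$ back along it, we may assume that $G$ is i.c.c. We may also assume that $X$ has countably many cells. Let $M=C_n(\tilde X)/\partial C_{n+1}(\tilde X)$. The quotient map defines a class $c\in H^n(X;M)$, whose evaluation on $\pi_n(X)=H_n(\tilde X)$ is injective. We argue by induction on $n$.

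Suppose that $n=2$. Put $\hat K=\hat K_{G,M}$ and $G_1=(\hat K\rtimes G)/M$. Let $e\in H^2(G_1;M)$ be the class of the extension $\hat K\rtimes G$. Let $X_1$ be the homotopy pullback of $X\to BG\leftarrow BG_1$, and let $Y\to X_1$ be the fibration determined by $c+e$. Its boundary map on $\pi_2(X_1)=\pi_2(X)$ is injective, so $Y=BH$ for an amenable group $H$. The fibre of $X_1\to X$ is $B(\hat K/M)$, on which $c$ vanishes. So the fibre of $Y\to X$ is the acyclic space $B\hat K$.

To see that $H$ is finitely generated, lift finitely many generators of $G_1$, and let $H_0$ be the subgroup they generate. The image $\bar K$ of $\hat K$ in $H$ is generated by $H_0\cap\bar K$ and the image of $M$, which is central in $\bar K$. Hence $\bar K=[\bar K,\bar K]\leq H_0$, and $H_0=H$.

Now suppose that $n\geq3$. Take $(\Lambda',V',v)$ as in Lemma~\ref{lem:fgtriple}, and let $Y\to X\times B\Lambda'$ be the fibration determined by
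\begin{equation*}
c\otimes v\in H^n(X\times B\Lambda';M\otimes V').
\end{equation*}
The boundary map is injective. So $\pi_1(Y)=G\times\Lambda'$, the group $\pi_{n-1}(Y)$ is countable, and the other homotopy groups of $Y$ vanish. The fibre of $Y\to X$ is the Borel construction of $\Lambda'$ acting on $K(M\otimes V',n-1)$. If $M_\bullet$ is a simplicial abelian group of type $K(M,n-2)$, this fibre is the realization of the simplicial space $B((M_\bullet\otimes V')\rtimes\Lambda')$. Every level is acyclic, and hence so is the realization. Thus $Y\to X$ is acyclic, and we apply the induction hypothesis to $Y$.
\end{proof}

It remains to remove torsion.

\begin{prop}\label{prop:torsionfree}
Every finitely generated amenable group $G$ is the quotient of a finitely generated, torsion-free, amenable group by an acyclic normal subgroup.
\end{prop}

\begin{proof}
As before, we may assume that $G$ is i.c.c. Write $G=F/R$ with $F$ free of finite rank, and put $E=F/[R,R]$, $M=R/[R,R]$ and $\hat K=\hat K_{G,M}$. Let $E$ act on $\hat K$ through $G$, and let
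\begin{equation*}
H=(\hat K\rtimes E)\big/\{(m,m^{-1})\mid m\in M\}.
\end{equation*}
This is a finitely generated extension of $G$ by the torsion-free, amenable, acyclic group $\hat K$.

Let $x\in H$ have finite order. The group $H/K_{G,M}$ is $\Gamma^2\wr G$, and the preimage of its subgroup $G$ in $H/(M\otimes V_G)$ is $\Lambda\wr G$. Applying Lemma~\ref{lem:torsion} twice, we may assume that $x$ lies in the subgroup generated by $M\otimes V_G$ and $E$. A functional $V\to\Z$ with $v\mapsto1$ induces a $G$-equivariant retraction $M\otimes V_G\to M$, and hence a retraction of this subgroup onto the torsion-free group $E$. The retraction commutes with the maps to $G$. So $x$ is trivial in $G$, which means that $x\in\hat K$. Thus $x=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:KT}]
Assume (i). Then $\pi_1(X)$ is a quotient of $G$. The universal cover of $X$ has the homology of the countable group $\ker(G\to\pi_1(X))$, so its homotopy groups are countable.

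Assume (ii), and let $P_jX$ be the Postnikov sections of $X$. We show by induction that there are acyclic maps $BG_j\to P_jX$ with $G_j$ finitely generated and amenable. Take $G_1=\pi_1(X)$. Given $G_{j-1}$, the homotopy pullback of $P_jX\to P_{j-1}X\leftarrow BG_{j-1}$ maps acyclically to $P_jX$. Its only homotopy groups are $G_{j-1}$ and $\pi_j(X)$, so Proposition~\ref{prop:lower} provides $G_j$. Since $P_nX\simeq X$, applying Proposition~\ref{prop:torsionfree} to $G_n$ completes the proof.
\end{proof}

\end{document}
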